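\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\COC}{\textsf{COC}}

\title{A Kernel Below $2\ell k$ for $\ell$-Component Order Connectivity\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\ell$-\textsc{Component Order Connectivity} problem asks whether deleting at most $k$ vertices from an $n$-vertex graph can leave only components with at most $\ell$ vertices. Kumar and Lokshtanov reduced it to $2\ell k$ vertices in time exponential in $\ell$, and the best bound known in time polynomial in both $n$ and $\ell$ was $3\ell k$. For every constant $\gamma$, we give a kernel with at most $2\ell k-\gamma\ell\log_{\ell+1}(k+\ell)$ vertices that takes time $n^{\Oh(1)}$, with an exponent independent of $\ell$. It rests on a Nemhauser--Trotter theorem for the problem, which also holds for weighted graphs. We then show that, for every $\ell$, the coefficient $2\ell$ is optimal among kernels that fix part of a solution and keep candidates for the rest: unless $\mathsf{P}=\mathsf{NP}$, the candidates cannot be narrowed down to $(2-\varepsilon)\ell k$ vertices in polynomial time.
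\end{abstract}

\section{Introduction}

A vertex cover of a graph is a set of vertices whose deletion leaves only isolated vertices. The theorem of Nemhauser and Trotter~\cite{NT} splits any graph, in polynomial time, into three parts: vertices to put into a minimum vertex cover, vertices to leave out, and a remainder of which every vertex cover contains at least half. This gives \textsc{Vertex Cover} a kernel with $2k$ vertices~\cite{CKJ}. We ask what becomes of this theorem when the surviving components may have up to $\ell$ vertices.

\medskip
\noindent
\fbox{\parbox{0.97\textwidth}{
\textsc{$\ell$-Component Order Connectivity} ($\ell$-\COC)\\
\textbf{Input:} An $n$-vertex graph $G$ and a positive integer $k$.\\
\textbf{Task:} Decide whether some set $S$ of at most $k$ vertices is such that no component of $G-S$ has more than $\ell$ vertices.
}}
\medskip

Kumar and Lokshtanov~\cite{KL} reduced $\ell$-\COC{} to $2\ell k$ vertices in time $(3e)^{\ell}n^{\Oh(1)}$. This is polynomial only for $\ell=\Oh(\log n)$, and reaching $2\ell k$ in polynomial time for all $\ell$ was left open by Casel et al.~\cite{CFNSZ}. Unless we say that $\ell$ is fixed, we treat it as part of the input, so that ``polynomial time'' hides no dependence on $\ell$.

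Our main result answers this question and goes slightly below $2\ell k$. For every constant $\gamma$ we give a polynomial-time algorithm that either solves the instance or outputs an equivalent instance $(G',k')$ with $k'\le k$ and
\[
|V(G')|\;\le\;2\ell k'-\gamma\,\ell\log_{\ell+1}(k+\ell)
\]
(Theorem~\ref{thm:kernel}). The main step is a Nemhauser--Trotter theorem for $\ell$-\COC{} that preserves all minimum solutions (Theorem~\ref{thm:nt}). It also yields a polynomial-time $2\ell k$ kernel when vertices have positive integer sizes and deletion costs.

One might hope for $(\ell+1)k$ vertices, since the minimal obstructions have $\ell+1$ vertices. We prove that no kernel of the usual kind achieves this for $\ell\geq 2$. Let $\ell\ge1$ and $\varepsilon>0$ be fixed. Unless $\mathsf{P}=\mathsf{NP}$, no polynomial-time algorithm finds, for every yes-instance, sets $X$ and $R$ with $|R|\le(2-\varepsilon)\ell k$ such that some solution of size at most $k$ lies between $X$ and $X\cup R$ (Theorem~\ref{thm:constant}). This theorem does not cover kernels that re-encode the instance arbitrarily. For those we show only that the exponents of $\ell$ and $k$ are optimal when $k'\le k$ (Theorem~\ref{thm:exponent}), and we leave their best constant open.

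\medskip
\noindent
{\bf Related Work.}
Drange et al.~\cite{DDH} gave a kernel with $\Oh(\ell k(k+\ell))$ vertices. Xiao~\cite{Xiao} obtained $9\ell k$ vertices in polynomial time, and Casel et al.~\cite{CFINZ} obtained $3\ell k$ by balanced crown decompositions. Liu and Xiao~\cite{LX} list the latter bound and that of~\cite{KL} as the current ones in 2026. Casel et al.~\cite{CFNSZ} reached $2\ell k$ in time exponential in the maximum number of disjoint connected $(\ell+1)$-vertex subgraphs, and in polynomial time on claw-free graphs. For the weighted problem in which the cost of a vertex equals its size, they gave a kernel with $3m(k+\sqrt{m}\,\ell)$ vertices, where $m=\max\{k,\ell\}$. Our results lower this bound to $2\ell k$ as well.

For $\ell=1$ our bound is the $2k-\gamma\log k$ bound of Lampis~\cite{Lampis}; see also Lokshtanov et al.~\cite{LNRRS}. In that case the standard evidence for the optimality of the factor $2$ is hardness of approximation~\cite{KR}. Such evidence cannot explain the factor $2\ell$ for $\ell\ge2$, because $\ell$-\COC{} has a simple $(\ell+1)$-approximation, and even an $\Oh(\log\ell)$-approximation for fixed $\ell$ by Lee~\cite{Lee}.

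\medskip
\noindent
{\bf Our Methods.}
We keep the plan of Kumar and Lokshtanov~\cite{KL}: find a set $X$ that cuts off at least $(2\ell-1)|X|$ vertices in small components, by showing that a linear program must set $X$ to $1$ and these components to $0$. Three questions arise. (a) Which linear program has this property and can be solved in polynomial time? (b) How can one get below $2\ell k$? (c) Why can one not get far below?

For (a), the program of~\cite{KL} has a constraint for each connected set of $\ell+1$ vertices, and its separation problem is NP-hard. We use instead Lee's compact version~\cite{Lee} of the spreading metrics of Even et al.~\cite{ENRS}, with the right-hand side of the constraint at $v$ multiplied by $1-x_v$. What is new is an expansion inequality for this program (Lemma~\ref{lem:key}), which replaces the Weighted Expansion Lemma of~\cite{KL}. It lets us solve the following relaxed problem \emph{exactly}: pay $2\ell$ for each deleted vertex and $1$ for each vertex left in a large component.

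For (b), the same inequality allows reductions that cut off slightly too few vertices. Once these are exhausted, each branching step lowers $2k-n/\ell$ by at least one. Instances with nearly $2\ell k$ vertices can therefore be solved outright. This use of an above-guarantee algorithm follows~\cite{Lampis,LNRRS}.

For (c), we combine constantly many instances of \textsc{Independent Set} into one graph in which almost $2\ell k$ vertices are each needed by one of the instances. Fixing the status of any such vertex lets us discard an instance, and repeating this solves $3$-\textsc{Sat}.

\medskip
\noindent
{\bf Overview of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:lp} describes the linear program, and Section~\ref{sec:expansion} proves the expansion inequality. The kernel is derived in Section~\ref{sec:kernel} and the lower bounds in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

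Graphs are finite and simple, and $[t]=\{1,\dots,t\}$. We identify a component with its vertex set. The set of vertices outside $C$ with a neighbor in $C$ is $N(C)$, and $\alpha(H)$ is the independence number of $H$. For a function or vector $f$ on the vertices, $f(A)$ is its sum over $A$.

Until Section~\ref{sec:lower}, the graph $G=(V,E)$ carries a positive integer \emph{size} $w(v)$ and a positive integer \emph{cost} $c(v)$ on each vertex. All numbers may be written in binary. A component $C$ is \emph{small} if $w(C)\le\ell$. A \emph{solution} is a set $S\subseteq V$ such that all components of $G-S$ are small, and $\opt(G)$ is the minimum cost of a solution. The pair $(G,k)$ is a yes-instance if $\opt(G)\le k$. The unweighted problem is the case $w=c=1$. A vertex of size more than $\ell$ lies in every solution, so we delete it and subtract its cost from $k$. From now on, $w(v)\le\ell$ for all $v$.

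\begin{definition}[\textbf{Surplus}]
For $X\subseteq V$, let $Y_G(X)$ be the union of the small components of $G-X$, let $R_G(X)=V\setminus(X\cup Y_G(X))$, and let $G\ominus X=G[R_G(X)]$. The \emph{surplus} of $X$ is
\[
\sigma_G(X)=2\ell\,c(X)-w(X)-w(Y_G(X))=2\ell\,c(X)+w(R_G(X))-w(V).
\]
\end{definition}

We omit the subscript $G$ when it is clear. There is no edge between $Y(X)$ and $R(X)$. Hence $(G\ominus X)\ominus Z=G\ominus(X\cup Z)$ for $Z\subseteq R(X)$, and adding $X$ to a solution of $G\ominus X$ gives a solution of $G$. Conversely, a solution of $G$ restricts to a solution of $G\ominus X$.

Call $X$ \emph{safe} if $\opt(G)=c(X)+\opt(G\ominus X)$. By the above, $X$ is safe whenever every solution has cost at least $c(X)$ inside $X\cup Y(X)$. In particular, $\emptyset$ is safe. If $X$ is safe in $G$ and $Z$ is safe in $G\ominus X$, then $X\cup Z$ is safe in $G$.

\smallskip
\noindent
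{\bf Kernels.} A \emph{kernel} is a polynomial-time algorithm that either decides its input or outputs an instance with the same answer whose size is bounded in terms of the parameter, here $k+\ell$. We measure kernels by their number of vertices.

\section{A Compact Linear Program}\label{sec:lp}

For $x\in[0,1]^V$, let $\dist_x(v,u)$ be the minimum of $x(V(P))$ over all paths $P$ from $v$ to $u$, or $\infty$ if there is no such path. Both ends are counted, and $\dist_x(v,v)=x_v$. Put $p_x(v,u)=\max\{0,1-\dist_x(v,u)\}$. We call $x$ \emph{feasible} if
\begin{equation}\label{eq:spread}
\sum_{u\in V}w(u)\,p_x(v,u)\;\le\;\ell\,(1-x_v)\qquad\text{for every }v\in V.
\end{equation}
The \emph{cost} of $x$ is $\sum_v c(v)x_v$, and a feasible vector of minimum cost is \emph{optimal}. For $X\subseteq V$, let $x^X$ be the vector that equals $1$ on $X$, equals $0$ on $Y(X)$, and agrees with $x$ on $R(X)$.

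\begin{lemma}\label{lem:feasible}
The indicator vector of any solution is feasible. If $x$ is feasible, then so is $x^X$ for every $X\subseteq V$.
\end{lemma}
\begin{proof}
Let $x$ be the indicator vector of a solution $S$. For $v\in S$, both sides of~\eqref{eq:spread} are $0$. For $v\notin S$, the left side is the size of the component of $v$ in $G-S$, and the right side is $\ell$.

Now let $x$ be feasible and $x'=x^X$. Every path that meets $X$ has $x'$-length at least $1$. So for $v\in X$, both sides of~\eqref{eq:spread} for $x'$ are $0$. For $v\in Y(X)$, only the small component of $v$ contributes to the left side, and the right side is $\ell$. For $v\in R(X)$, a path from $v$ that avoids $X$ stays in $R(X)$, where $x'$ and $x$ agree. Hence $p_{x'}(v,u)\le p_x(v,u)$ for all $u$, while the right side is unchanged.
\end{proof}

\begin{lemma}\label{lem:solve}
An optimal vector can be computed in polynomial time.
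\end{lemma}
\begin{proof}
Solve the following linear program of polynomial size.
\[
\begin{array}{lll}
\text{minimize}&\sum_{v}c(v)x_v\\[2pt]
\text{subject to}& y_{vv}=1-x_v&\text{for }v\in V,\\
& y_{vu'}\ge y_{vu}-x_{u'}&\text{for }v,u\in V\text{ and }u'\in N(u),\\
& \sum_{u}w(u)y_{vu}\le\ell(1-x_v)&\text{for }v\in V,\\
& y_{vu}\ge0,\quad 0\le x_v\le1&\text{for }v,u\in V.
\end{array}
\]
If $(x,y)$ satisfies the constraints, then induction along a shortest path gives $y_{vu}\ge p_x(v,u)$, so $x$ is feasible. If $x$ is feasible, then $y_{vu}=p_x(v,u)$ satisfies the constraints, because $\dist_x(v,u')\le\dist_x(v,u)+x_{u'}$ for $u'\in N(u)$.
\end{proof}

\section{The Expansion Inequality}\label{sec:expansion}

The next lemma says that if $X$ has smaller surplus than its proper subsets, then not even a fractional solution can deal with $X\cup Y(X)$ more cheaply than by deleting $X$. We will use it with both signs of $\delta$.

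\begin{lemma}[Expansion Inequality]\label{lem:key}
Let $X\subseteq V$ be nonempty, let $Y=Y(X)$, and let $\delta$ be a real number such that $\sigma(X')\ge\sigma(X)+\delta$ for all $X'\subsetneq X$. Then every feasible $x$ satisfies
\[
\sum_{v\in X\cup Y}c(v)x_v\;\ge\;c(X)+\frac{\delta}{\ell}\,\max_{h\in X}(1-x_h).
\]
\end{lemma}
\begin{proof}
Write $a_h=1-x_h$ for $h\in X$, and $a=\max_{h\in X}a_h$. Let $\mathcal C$ be the set of components of $G[Y]$ that have a neighbor in $X$. Assign each $C\in\mathcal C$ to a vertex $h(C)\in N(C)\subseteq X$ for which $a_{h(C)}$ is largest. We estimate
\[
Q=\sum_{C\in\mathcal C}w(C)\,a_{h(C)}
\]
from both sides.

For $A\subseteq X$, let $\Gamma(A)$ be the union of the components in $\mathcal C$ that have a neighbor in $A$. Every other component of $G[Y]$ is a small component of $G-(X\setminus A)$, so $w(Y(X\setminus A))\ge w(Y)-w(\Gamma(A))$. For nonempty $A$ this gives
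\begin{equation}\label{eq:hall}
\delta\;\le\;\sigma(X\setminus A)-\sigma(X)\;\le\;-2\ell\,c(A)+w(A)+w(\Gamma(A)).
\end{equation}
For $0\le\theta<a$, the set $A_\theta=\{h\in X: a_h>\theta\}$ is nonempty. By the choice of $h(C)$, we have $C\subseteq\Gamma(A_\theta)$ exactly when $a_{h(C)}>\theta$. Integrating~\eqref{eq:hall} therefore yields
\begin{equation}\label{eq:lower}
Q=\int_0^a w(\Gamma(A_\theta))\,d\theta\;\ge\;\sum_{h\in X}\bigl(2\ell\,c(h)-w(h)\bigr)a_h+\delta a.
\end{equation}

For the other side, let $u\in C\in\mathcal C$. Some path from $h(C)$ to $u$ lies in $C\cup\{h(C)\}$, so $p_x(h(C),u)\ge a_{h(C)}-x(C)$. Multiply by $w(u)$, sum over $u\in C$, and use $w(C)\le\ell$ to get
\[
w(C)\,a_{h(C)}\;\le\;\ell\,x(C)+\sum_{u\in C}w(u)\,p_x(h(C),u).
\]
Since $p_x(h,h)=a_h$, constraint~\eqref{eq:spread} at $h\in X$ says that $\sum_{u\ne h}w(u)p_x(h,u)\le(\ell-w(h))a_h$. The components are disjoint, so summing over $\mathcal C$ gives
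\begin{equation}\label{eq:upper}
Q\;\le\;\ell\,x(Y)+\sum_{h\in X}\bigl(\ell-w(h)\bigr)a_h.
\end{equation}
Combining~\eqref{eq:lower} and~\eqref{eq:upper}, and using that all costs are at least $1$, we obtain
\[
\sum_{v\in Y}c(v)x_v\;\ge\;x(Y)\;\ge\;\sum_{h\in X}(2c(h)-1)a_h+\frac{\delta a}{\ell}\;\ge\;\sum_{h\in X}c(h)a_h+\frac{\delta a}{\ell}.
\]
Adding $\sum_{h\in X}c(h)x_h=c(X)-\sum_{h\in X}c(h)a_h$ proves the lemma.
\end{proof}

\begin{definition}[\textbf{Critical set}]
A set $X\subseteq V$, possibly empty, is \emph{critical} if it has minimum surplus and, subject to that, minimum cardinality.
\end{definition}

\begin{lemma}\label{lem:persist}
Let $X$ be critical. Every optimal vector equals $1$ on $X$ and $0$ on $Y(X)$. Every minimum-cost solution contains $X$ and is disjoint from $Y(X)$.
\end{lemma}
\begin{proof}
We claim that a feasible vector $x\ne x^X$ costs strictly more than $x^X$. If $x_h<1$ for some $h\in X$, this follows from Lemma~\ref{lem:key}, which applies with $\delta=1$ because surpluses are integers. Otherwise $x$ equals $1$ on $X$ and is positive somewhere on $Y(X)$, and the claim is clear.

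The first statement now follows from Lemma~\ref{lem:feasible}. For the second, if $x$ is the indicator vector of a solution $S$, then $x^X$ is the indicator vector of the solution $X\cup(S\cap R(X))$.
\end{proof}

\section{Obtaining the Kernel}\label{sec:kernel}

An optimal vector may also equal $1$ outside a critical set. We remove the extra vertices by the standard minimum-cut construction for selection problems~\cite{Rhys}.

\begin{lemma}\label{lem:critical}
A critical set can be computed in polynomial time.
\end{lemma}
\begin{proof}
The critical sets are exactly the minimizers of $\sigma'(Z)=\sigma(Z)+|Z|/(n+1)$. Compute an optimal vector $x$ by Lemma~\ref{lem:solve}. Let $A=\{v:x_v=1\}$, and let $\mathcal C$ be the set of small components of $G-A$. For $h\in A$ put $b(h)=2\ell\,c(h)-w(h)+1/(n+1)>0$, and for $Z\subseteq A$ put
\[
\tau(Z)=b(Z)-\sum_{C\in\mathcal C:\ N(C)\subseteq Z}w(C).
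\]
Each component in this sum is a small component of $G-Z$, so $\tau(Z)\ge\sigma'(Z)$.

Let $X$ be critical. By Lemma~\ref{lem:persist}, $X\subseteq A$ and $Y(X)\cap A=\emptyset$. Thus every small component of $G-X$ belongs to $\mathcal C$, and $\tau(X)=\sigma'(X)$. If $Z$ minimizes $\tau$, then $\sigma'(Z)\le\tau(Z)\le\tau(X)=\sigma'(X)$, so $Z$ is critical.

To minimize $\tau$, build a network on $\mathcal C\cup A$, a source and a sink. It has an arc of capacity $w(C)$ from the source to each $C\in\mathcal C$, an arc of infinite capacity from $C$ to each $h\in N(C)$, and an arc of capacity $b(h)$ from each $h\in A$ to the sink. The cheapest cut whose source side meets $A$ in exactly $Z$ has capacity $\tau(Z)+\sum_{C\in\mathcal C}w(C)$. Hence a minimum cut gives a minimizer of $\tau$.
\end{proof}

\begin{theorem}\label{thm:nt}
Given $G$, $w$, $c$ and $\ell$, one can compute in polynomial time a partition $(X,Y,R)$ of $V$ such that
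\begin{enumerate}
\item[(i)] $N(Y)\subseteq X$ and every component of $G[Y]$ is small;
\item[(ii)] the minimum-cost solutions of $G$ are exactly the sets $X\cup S'$, where $S'$ is a minimum-cost solution of $G[R]$;
\item[(iii)] $|R|\le w(R)\le2\ell\cdot\opt(G[R])$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $X$ be the critical set from Lemma~\ref{lem:critical}, and let $Y=Y(X)$ and $R=R(X)$. Then (i) holds by definition. For $S'\subseteq R$, the set $X\cup S'$ is a solution of $G$ exactly when $S'$ is a solution of $G[R]$, so (ii) follows from Lemma~\ref{lem:persist}. For a minimum-cost solution $S$ we have $R(S)=\emptyset$, and $\sigma(X)\le\sigma(S)$ reads $2\ell\,c(X)+w(R)\le2\ell\cdot\opt(G)$. With (ii), this gives (iii).
\end{proof}

Theorem~\ref{thm:nt} already gives a $2\ell k$ kernel: reject if $w(R)>2\ell(k-c(X))$, and otherwise output $(G[R],k-c(X))$. To go further we also remove sets of small nonnegative surplus.

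\begin{definition}[\textbf{Reduced graph}]
A graph is \emph{reduced} if it has no small component and each of its nonempty vertex sets has surplus at least $\ell$. In particular, the empty graph is reduced.
\end{definition}

\begin{lemma}\label{lem:reduce}
In polynomial time one can compute a safe set $X$ such that $G\ominus X$ is reduced.
\end{lemma}
\begin{proof}
Start with $X=\emptyset$ and repeat the following step. The graph $H=G\ominus X$ has no small component, so $\sigma_H(\emptyset)=0$. If $H$ is empty, stop. Otherwise find a set $Z$ of minimum surplus among the \emph{nonempty} vertex sets of $H$. This is done by applying Lemma~\ref{lem:critical} to $H-v$ for each vertex $v$, because
\[
\sigma_H(Z'\cup\{v\})=\sigma_{H-v}(Z')+2\ell\,c(v)-w(v)\qquad\text{for }Z'\subseteq V(H)\setminus\{v\}.
\]
If $\sigma_H(Z)\ge\ell$, then $H$ is reduced and we stop.

Otherwise $\sigma_H(Z)\le\ell-1$, so every proper subset of $Z$, including $\emptyset$, has surplus at least $\sigma_H(Z)-(\ell-1)$. Apply Lemma~\ref{lem:key} with $\delta=1-\ell$ to the indicator vector of any solution of $H$. The solution has cost at least $c(Z)-(\ell-1)/\ell$ inside $Z\cup Y_H(Z)$, and hence at least $c(Z)$ by integrality. So $Z$ is safe in $H$, and we replace $X$ by $X\cup Z$. As $X$ grows each time, this happens at most $n$ times.
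\end{proof}

Define the \emph{gap} of an instance as $\mu(G,k)=2k-w(V(G))/\ell$. Here $k$ may be any integer.

\begin{lemma}\label{lem:branch}
Let $t\ge0$ be an integer. If $G$ is reduced and $\mu(G,k)\le t$, then $(G,k)$ can be decided in time $(\ell+1)^t$ times a polynomial in the input length.
\end{lemma}
\begin{proof}
Since $G$ is reduced, every nonempty $X\subseteq V$ satisfies
\begin{equation}\label{eq:gap}
\mu\bigl(G\ominus X,\,k-c(X)\bigr)=\mu(G,k)-\sigma(X)/\ell\;\le\;\mu(G,k)-1.
\end{equation}
If $G$ is empty, accept exactly when $k\ge0$. Otherwise every solution $S$ is nonempty, and~\eqref{eq:gap} gives $2(k-c(S))\le\mu(G,k)-1$. So we may reject if $\mu(G,k)<1$.

In the remaining case, grow a connected set $K$ one vertex at a time until $w(K)>\ell$. This is possible because no component is small. Then $|K|\le\ell+1$, and every solution meets $K$. For each $v\in K$, apply Lemma~\ref{lem:reduce} to $G-v$, and let $X_v$ be the resulting set together with $v$. The graph $G\ominus X_v$ is reduced, and $(G\ominus X_v,k-c(X_v))$ is equivalent to $(G-v,k-c(v))$. We recurse on these instances and accept if one of them is accepted. By~\eqref{eq:gap}, the gap drops by at least $1$ in each call, so the recursion has depth at most $t$.
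\end{proof}

\begin{theorem}\label{thm:kernel}
There is an algorithm that, given a weighted instance $(G,k)$ and integers $\ell\ge1$ and $t\ge0$, either decides the instance or outputs an equivalent instance $(G',k')$, where $G'$ is an induced subgraph of $G$, $k'\le k$, and
\[
|V(G')|\le w(V(G'))\le\ell(2k'-t).
\]
Its running time is $(\ell+1)^t$ times a polynomial in the input length. In particular, the weighted problem has a kernel with at most $2\ell k$ vertices. For every constant $\gamma\geq 0$, unweighted $\ell$-\COC{} has a kernel with at most $2\ell k'-\gamma\ell\log_{\ell+1}(k+\ell)$ vertices that takes time $n^{\gamma+\Oh(1)}$, uniformly in $\ell$.
\end{theorem}
\begin{proof}
Compute $X$ by Lemma~\ref{lem:reduce}, and let $G'=G\ominus X$ and $k'=k-c(X)$. If $\mu(G',k')\le t$, decide the instance by Lemma~\ref{lem:branch}. Otherwise $w(V(G'))<\ell(2k'-t)$, and we output $(G',k')$. The weighted kernel is the case $t=0$.

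An unweighted instance with $k\ge n$ or $\ell\ge n$ is a yes-instance. For any other, take $t=\lceil\gamma\log_{\ell+1}(k+\ell)\rceil$. Then $(\ell+1)^t\le(\ell+1)(k+\ell)^\gamma\le n(2n)^\gamma$.
\end{proof}

\section{Lower Bounds for $\ell$-COC}\label{sec:lower}

All graphs in this section are unweighted.

\begin{definition}[\textbf{Localization}]
A \emph{localization} of a yes-instance $(G,k)$ is a pair $(X,R)$ of vertex sets such that some solution $S$ with $|S|\le k$ satisfies $X\subseteq S\subseteq X\cup R$. Its \emph{size} is $|R|$.
\end{definition}

Theorem~\ref{thm:nt} finds a localization of size at most $2\ell k$. Any kernel that works by committing vertices to the solution and discarding others, as crown reductions do, finds a localization whose size is the number of vertices it keeps. The same holds if the kernel also contracts vertices, introduces weights or adds gadgets, provided that a solution is recovered by adding to a computed set $X$ at most one predetermined input vertex for each chosen kernel vertex.

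We show that the coefficient $2\ell$ cannot be lowered. Fix $\ell\ge1$, $0<\varepsilon<1$ and an integer $r>20\ell/\varepsilon$. Let $I=\{0,1\}\times[\ell]\times[r]\times[r]$, a set of constant size $2\ell r^2$.

\begin{lemma}\label{lem:compose}
Suppose we are given integers $N\ge q\ge1$ and graphs $H_i$, $i\in I$, each with at most $N$ vertices and with $\alpha(H_i)\le q$. In time polynomial in $N$ one can construct an instance $(G,k)$ of $\ell$-\COC, disjoint sets $K_i\subseteq V(G)$ for $i\in I$ with union $K$, and a map $v\mapsto v^*$ from $K$ to $K$, such that:
\begin{enumerate}
\item[(i)] $|K|>(2-\varepsilon)\ell k$;
\item[(ii)] if $\alpha(H_i)=q$ for some $i$, then $(G,k)$ is a yes-instance;
\item[(iii)] every solution $S$ with $|S|\le k$ contains $K_i$ for some $i$ with $\alpha(H_i)=q$, and there is no $v\in K$ with $v,v^*\in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D=rN$, $P=2\ell D+1$ and $g=r^2D$. To make a vertex \emph{heavy} is to attach $\ell-1$ new pendant vertices to it. The graph $G$ has four parts.
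\begin{description}
\item[Cells.] For each $(a,b,d)\in[r]\times[r]\times[D]$ there is a \emph{cell}, said to lie in \emph{row} $a$. It consists of two stars whose centers are adjacent, one star for each \emph{side} $s\in\{0,1\}$. The star on side $s$ has the $\ell$ vertices $v(s,j,a,b,d)$, $j\in[\ell]$, and its center is the one with $j=1$. For $i=(s,j,a,b)\in I$, let $K_i=\{v(s,j,a,b,d):d\in[D]\}$.
\item[Selectors.] For each side $s$ and row $a$ there is an independent set $B_{s,a}$ of $P$ heavy vertices. They are adjacent to all selectors outside $B_{s,a}$, and to all centers on side $1-s$ in row $a$.
\item[Fillers.] If $\ell\ge2$, there is a vertex $f(s,b,d)$ for each $(s,b,d)\in\{0,1\}\times[r]\times[D]$. It is adjacent to $f(s,b',d)$ for all $b'\ne b$. For every row $a$, it is also adjacent to the center $v(s,1,a,b,d)$ and to all of $B_{1-s,a}$. If $\ell=1$, there are no fillers.
\item[Instances.] For each $i\in I$ there is a copy of $H_i$ whose vertices are made heavy. They are adjacent to all of $K_i$ and to all vertices of the copies of $H_{i'}$, $i'\neq i$.
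\end{description}
Let $T$ be the set of selectors, fillers and instance vertices, without their pendant vertices, and set
\[
k=g+|T|-P-q.
\]
For $v\in K$, let $v^*$ be another vertex of the same star if $\ell\ge2$, and the other vertex of the same cell if $\ell=1$.

\smallskip\noindent
\emph{Proof of (i).} There are $g$ cells, so $|K|=2\ell g$. Since $P\le3\ell D$,
\[
|T|\le2rP+2rD+2\ell r^2N\le10\ell rD=10\ell g/r<\varepsilon g/2.
\]
Hence $(2-\varepsilon)\ell k<(2-\varepsilon)(1+\varepsilon/2)\ell g<2\ell g$.

\smallskip\noindent
\emph{Proof of (ii).} Let $i=(s,j,a,b)$, and let $J$ be an independent set of size $q$ in $H_i$.

If $j=1$, delete $T\setminus(B_{1-s,a}\cup J)$ and all centers on side $s$. These are $k$ vertices, and they include $K_i$. Each remaining component is a single vertex, a star on side $1-s$, or a heavy vertex with its pendant vertices.

If $j\ge2$, let $F=\{f(s,b,d):d\in[D]\}$. Delete $T\setminus(B_{s,a}\cup J\cup F)$, the set $K_i$, the centers on side $1-s$ in row $a$, and the centers on side $s$ in all other rows. These are $(|T|-P-q-D)+D+g=k$ vertices. The vertices of $B_{s,a}\cup J$ keep only their pendant neighbors. The filler $f(s,b,d)$ keeps only the neighbor $v(s,1,a,b,d)$, whose star has lost its leaf in $K_i$, so their component has $\ell$ vertices. Every other component lies inside one star.

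\smallskip\noindent
\emph{Proof of (iii).} If $S$ contains a pendant vertex of a heavy vertex, replace it by the heavy vertex. This keeps $S$ a solution, does not enlarge it, and does not change $S\cap K$. So we may assume that $S$ contains no such pendant vertex. Then a heavy vertex outside $S$ has all its neighbors in $T\cup K$ inside $S$.

Let $\beta$, $\varphi$ and $\eta$ count the selectors, fillers and instance vertices outside $S$. The surviving selectors lie in a single set $B_{s,a}$, so $\beta\le P$. The surviving instance vertices form an independent set in a single $H_i$, so $\eta\le q$. The fillers are covered by $2D$ cliques, so $\varphi\le2\ell D=P-1$. Each cell is connected and has $2\ell>\ell$ vertices, so it meets $S$. Thus $z=|S\cap K|-g$ is nonnegative. The inequality $|S|\le k$ now reads
\begin{equation}\label{eq:count}
\beta+\eta+\varphi-z\;\ge\;P+q.
\end{equation}
It follows that $\beta\ge1$. Let $B_{s,a}$ contain a surviving selector. Then $S$ contains all fillers $f(1-s,b,d)$ and all centers on side $1-s$ in row $a$.

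A surviving filler $f(s,b,d)$ and the star on side $s$ of cell $(a,b,d)$ form a connected set of $\ell+1$ vertices. So $S$ meets both stars of that cell. Different surviving fillers give different cells, and hence $z\ge\varphi$. Now~\eqref{eq:count} forces $\eta=q$ and $z=\varphi$.

Since $\eta=q\ge1$, the graph $H_i$ that contains the surviving instance vertices has $\alpha(H_i)=q$, and $K_i\subseteq S$. Since $z=\varphi$, each cell associated above with a surviving filler contains exactly one vertex of $S$ in each star, and every other cell contains exactly one vertex of $S$. For $\ell=1$ all cells are of the second kind. So $S$ never contains both $v$ and $v^*$.
\end{proof}

The next proof prunes the self-reduction tree of a formula, a technique known from the study of sparse hard sets~\cite{OW}.

\begin{theorem}\label{thm:constant}
Let $\ell\ge1$ and $\varepsilon>0$ be fixed. Unless $\mathsf{P}=\mathsf{NP}$, no polynomial-time algorithm computes a localization of size at most $(2-\varepsilon)\ell k$ for every yes-instance $(G,k)$ of $\ell$-\COC.
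\end{theorem}
\begin{proof}
Suppose there is such an algorithm. We may assume that $\varepsilon<1$. We may also assume that on every input it halts in polynomial time with a pair $(X,R)$ satisfying $|R|\le(2-\varepsilon)\ell k$, since we can return $(\emptyset,\emptyset)$ whenever it does not.

Consider graphs $H_i$, $i\in I$, as in Lemma~\ref{lem:compose}, and call $i$ \emph{good} if $\alpha(H_i)=q$. We first show how to find an index $i_0$ such that, if some index is good, then some index other than $i_0$ is good. Construct $(G,k)$ and compute $(X,R)$. By (i) there is a vertex $v\in K\setminus R$. Let $u=v$ if $v\notin X$, and $u=v^*$ if $v\in X$. Define $i_0$ by $u\in K_{i_0}$.

If some index is good, then by (ii) there is a solution $S$ with $|S|\le k$ and $X\subseteq S\subseteq X\cup R$. We have $u\notin S$: in the first case because $u\notin X\cup R$, and in the second by (iii). Again by (iii), $S$ contains $K_i$ for a good index $i$, and so $i\ne i_0$.

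Now let $\psi$ be a $3$-CNF formula with $q\ge1$ clauses, and let $N=3q$. For a partial assignment $\rho$, let $H_\rho$ have a vertex for each occurrence of a literal that $\rho$ does not falsify. Two occurrences are adjacent if they lie in the same clause or are complementary. Then $\alpha(H_\rho)\le q$, with equality exactly when $\rho$ extends to a satisfying assignment.

We process the variables one at a time and keep a list of assignments to the variables processed so far, starting with the empty assignment. To process a variable, replace each entry by its two extensions. Then, while the list has at least $|I|$ entries, apply the procedure above to the graphs of $|I|$ of them and discard entry $i_0$. If $\psi$ is satisfiable, the list always contains an entry that extends to a satisfying assignment. The list never has more than $2|I|$ entries. Testing the final entries therefore decides $\psi$ in polynomial time.
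\end{proof}

For arbitrary kernels we use two published results. The first is Mader's theorem~\cite{Mader} that every graph of average degree at least $4\kappa$ has a $\kappa$-connected subgraph. The second is the following, which is the vertex cover bound of~\cite{DvM} applied to the complement hypergraph.

\begin{theorem}[Dell and van Melkebeek~\cite{DvM}]\label{thm:dvm}
Let $d\ge2$ and $\varepsilon>0$. Unless $\mathsf{coNP}\subseteq\mathsf{NP}/\mathsf{poly}$, no polynomial-time algorithm maps instances of \textsc{Clique} on $N$-vertex $d$-uniform hypergraphs to equivalent instances, of any fixed problem, with $\Oh(N^{d-\varepsilon})$ bits.
\end{theorem}

\begin{theorem}\label{thm:exponent}
Let $0<\varepsilon<1$ and $\gamma\ge0$. Unless $\mathsf{coNP}\subseteq\mathsf{NP}/\mathsf{poly}$, no polynomial-time algorithm maps every instance $(G,k,\ell)$ to an equivalent instance $(G',k',\ell')$ with $0\le k'\le k$ and $|V(G')|=\Oh(\ell^{1-\varepsilon}k^\gamma)$. The same holds for the bound $\Oh(\ell^\gamma k^{1-\varepsilon})$.
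\end{theorem}
\begin{proof}
The second statement is immediate from Theorem~\ref{thm:dvm} with $d=2$: express \textsc{Clique} as $1$-\COC{} in the complement graph, and encode $G'$ by its adjacency matrix.

For the first, we adapt the split-graph reduction of Drange et al.~\cite{DDH}. Fix an integer $d>(\gamma+2)/\varepsilon$. We seek a clique of size $k$ in a $d$-uniform hypergraph with $m$ edges on a set $U$ of $N$ vertices. We may assume $d\le k<N$ and $m\ge\binom kd$, as the other cases are trivial. Let $G$ consist of a clique on $U$ and, for each hyperedge, a new vertex adjacent to its $d$ elements. Put $\ell=N+m-k-\binom kd\geq 1$.

Deleting a $k$-clique of the hypergraph from $G$ leaves one component with $\ell$ vertices and some isolated vertices. Conversely, let $S$ be a solution with $|S|\le k$, and let $m'$ be the number of hyperedges inside $S\cap U$. The component of $G-S$ that contains $U\setminus S$ has at least $N+m-k-m'$ vertices. Hence $m'\ge\binom kd$, so $S\cap U$ is a $k$-clique of the hypergraph.

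Apply the supposed algorithm to obtain $(G',k',\ell')$. As long as $G'$ has an edge whose ends are joined by $k'+1$ other internally disjoint paths, delete that edge. This does not change the components of $G'-S$ for any $S$ with $|S|\le k'$. Afterwards $G'$ has no $(k'+2)$-connected subgraph, by Menger's theorem. By Mader's theorem it has at most $2(k'+2)|V(G')|$ edges. We may cap $\ell'$ at $|V(G')|+1$. Since $\ell=\Oh(N^d)$ and $k'\le k<N$, the instance can now be written with
\[
\Oh\bigl(N^{d(1-\varepsilon)+\gamma+1}\log N\bigr)=\Oh(N^{d-1})
\]
bits, and Theorem~\ref{thm:dvm} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CFINZ} K.~Casel, T.~Friedrich, D.~Issac, A.~Niklanovits and Z.~Zeif. Balanced crown decomposition for connectivity constraints. In \emph{ESA 2021}. arXiv:2011.04528.

\bibitem{CFNSZ} K.~Casel, T.~Friedrich, A.~Niklanovits, K.~Simonov and Z.~Zeif. Combining crown structures for vulnerability measures. In \emph{IPEC 2024}. arXiv:2405.02378.

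\bibitem{CKJ} J.~Chen, I.~A. Kanj and W.~Jia. Vertex cover: further observations and further improvements. \emph{J. Algorithms}, 41(2):280--301, 2001.

\bibitem{DvM} H.~Dell and D.~van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. \emph{J. ACM}, 61(4), Article 23, 2014.

\bibitem{DDH} P.~G. Drange, M.~S. Dregi and P.~van 't Hof. On the computational complexity of vertex integrity and component order connectivity. \emph{Algorithmica}, 76(4):1181--1202, 2016.

\bibitem{ENRS} G.~Even, J.~Naor, S.~Rao and B.~Schieber. Fast approximate graph partitioning algorithms. \emph{SIAM J. Comput.}, 28(6):2187--2214, 1999.

\bibitem{KR} S.~Khot and O.~Regev. Vertex cover might be hard to approximate to within $2-\varepsilon$. \emph{J. Comput. Syst. Sci.}, 74(3):335--349, 2008.

\bibitem{KL} M.~Kumar and D.~Lokshtanov. A $2\ell k$ kernel for $\ell$-component order connectivity. In \emph{IPEC 2016}, LIPIcs 63, 20:1--20:14. arXiv:1610.04711.

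\bibitem{Lampis} M.~Lampis. A kernel of order $2k-c\log k$ for vertex cover. \emph{Inf. Process. Lett.}, 111:1089--1091, 2011.

\bibitem{Lee} E.~Lee. Partitioning a graph into small pieces with applications to path transversal. In \emph{SODA 2017}. arXiv:1607.05122.

\bibitem{LX} Y.~Liu and M.~Xiao. Linear kernels for $l$-exact component order connectivity. arXiv:2605.19853, 2026.

\bibitem{LNRRS} D.~Lokshtanov, N.~S. Narayanaswamy, V.~Raman, M.~S. Ramanujan and S.~Saurabh. Faster parameterized algorithms using linear programming. \emph{ACM Trans. Algorithms}, 11(2), 2014. arXiv:1203.0833.

\bibitem{Mader} W.~Mader. Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend grosser Kantendichte. \emph{Abh. Math. Sem. Univ. Hamburg}, 37:86--97, 1972.

\bibitem{NT} G.~L. Nemhauser and L.~E. Trotter. Vertex packings: structural properties and algorithms. \emph{Math. Program.}, 8:232--248, 1975.

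\bibitem{OW} M.~Ogiwara and O.~Watanabe. On polynomial-time bounded truth-table reducibility of NP sets to sparse sets. \emph{SIAM J. Comput.}, 20(3):471--483, 1991.

\bibitem{Rhys} J.~M.~W. Rhys. A selection problem of shared fixed costs and network flows. \emph{Management Science}, 17(3):200--207, 1970.

\bibitem{Xiao} M.~Xiao. Linear kernels for separating a graph into components of bounded size. \emph{J. Comput. Syst. Sci.}, 88:260--270, 2017. arXiv:1608.05816.

\end{thebibliography}

\end{document}
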